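\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dir}{dir}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Luczak}{\L uczak}
\newcommand{\Swiatkowski}{\'Swi\k{a}tkowski}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Exact thresholds for random $\ell$-gonal groups]{Exact thresholds for freeness and property FA in random $\ell$-gonal groups}
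\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact location and width of both thresholds in Clement and Mackay's double threshold for random $\ell$-gonal groups, for every $\ell\geq 3$. The group ceases to be free when its relators acquire a $2$-core, and it gains property FA at the moment when the last generator appears in a relator. In between, it is the free product of a free group and a single one-ended hyperbolic group.

We also answer their question about the boundary in the intermediate range. It is a.a.s.\ a Cantor set of points and Menger sponges if and only if the number of relators per generator tends to infinity, and we compute the limiting probability in the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}
A random $\ell$-gonal group has $m$ generators, where $m\to\infty$, and a random set of relators of fixed length $\ell$. Clement and Mackay~\cite{CM} showed that such a group loses freeness when the number of relators has order $m$, and gains Serre's property FA when it has order $m\log m$. In this paper we locate both thresholds exactly, identify the combinatorial event behind each, and describe the group between them.

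\subsection{Main results}
We work in the model of \cite{CM}.

\begin{definition}
Fix $\ell\geq3$. A random group $G=\langle S|R\rangle\in\cM(m,\ell,p)$ has $|S|=m$, and $R$ contains each cyclically reduced word of length $\ell$ in $S^\pm$ independently with probability $p=p(m)$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $m\to\infty$.
\end{definition}

A group has \emph{property FA} if all its actions on simplicial trees have fixed points. Throughout, $\omega=\omega(m)$ is any function tending to infinity, $\epsilon>0$ is fixed, and
\[
\lambda=\ell\,2^\ell m^{\ell-1}p,\qquad \lambda_\ell=\min_{y>0}\frac{y}{(1-e^{-y})^{\ell-1}} .
\]
Thus $\lambda$ is asymptotically the mean number of occurrences of a generator in the relators. For example, $\lambda_3\approx2.455$ and $\lambda_4\approx 3.089$.

By \cite[Theorem 1.3]{CM} there are constants $c,C,c',C'>0$ such that a.a.s.\ $G$ is free if $\lambda\leq c$, is neither free nor FA if $C\leq\lambda\leq c'\log m$, and has FA if $\lambda\geq C'\log m$. Our main result closes both gaps.

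\begin{theorem}\label{thm-main}
Fix $\ell\geq3$, and let $G\in\cM(m,\ell,p)$.
\begin{enumerate}
\item If $\lambda\leq\lambda_\ell-\omega m^{-1/2}$ then a.a.s.\ $G$ is a non-abelian free group.
\item If $\lambda_\ell+\omega m^{-1/2}\leq\lambda\leq\log m-\omega$ then a.a.s.\ $G\cong H\ast F_q$, where $q\geq2$ and $H$ is a one-ended hyperbolic group.
\item If $\lambda\geq\log m+\omega$ then a.a.s.\ $G$ has property FA.
\end{enumerate}
None of these ranges can be enlarged. If $\lambda=\lambda_\ell+O(m^{-1/2})$, the probability that $G$ is free is bounded away from $0$ and $1$. If $\lambda=\log m+c+o(1)$, the probability that $G$ has FA tends to $e^{-e^{-c}}$.
\end{theorem}

Both properties can be read off from the presentation, even inside the two windows.

\begin{definition}
The \emph{degree} of a generator is the number of occurrences of it or its inverse in the relators. A generator of degree $0$ is \emph{unused}. The \emph{core} is the presentation $G_c=\langle S_c|R_c\rangle$, where $R_c$ is the largest subset of $R$ in which no generator occurs exactly once, and $S_c$ is the set of generators occurring in $R_c$.
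\end{definition}

\begin{theorem}\label{thm-criteria}
Fix $\ell\geq3$.
\begin{enumerate}
\item If $p\leq m^{-\ell/2-\epsilon}$ then a.a.s.\ either the core is empty and $G$ is free, or the core is non-empty and $G\cong H\ast F_q$ with $H$ one-ended hyperbolic and $q\geq0$.
\item Add the cyclically reduced words of length $\ell$ as relators one at a time, in uniformly random order. Then a.a.s.\ the group first has property FA at the first step when no generator is unused.
\end{enumerate}
\end{theorem}

We next describe $H$. For $\lambda_0\geq\lambda_\ell$, let $x$ be the largest solution of $x=\lambda_0(1-e^{-x})^{\ell-1}$, and put
\[
\nu=\frac{x}{e^x-1},\qquad \mu=(\ell-1)\nu .
\]
We will see that $\mu\leq1$, with equality only when $\lambda_0=\lambda_\ell$. Say that $H$ is obtained from $H_0$ by \emph{attaching $b$ bands} if it is obtained by adding generators $t_1,\dots,t_b$ and, for each $i$, one relation $t_iw_it_i^{-1}=w_i'$ or $t_i^2=w_i$, where $w_i,w_i'\in H_0\setminus\{1\}$.

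\begin{theorem}\label{thm-structure}
Let $G\cong H\ast F_q$ be as in Theorem~\ref{thm-criteria}(1).
\begin{enumerate}
\item If $\lambda\to\lambda_0\in(\lambda_\ell,\infty)$ then a.a.s.
\[
\frac qm=e^{-x}(1+x)-\frac{\lambda_0-x(1-e^{-x})}{\ell}+o(1),
\]
and $H$ is obtained by attaching $b$ bands to a hyperbolic group $H_0$ whose boundary is a Menger sponge. The law of $b$ converges to the Poisson law with mean $\frac12\log\frac{1-\nu}{1-\mu}$.
\item If $\lambda\to\infty$, however slowly, then a.a.s.\ $H$ has property FA and its boundary is a Menger sponge.
\end{enumerate}
\end{theorem}

Let $\cX=\partial_\infty(M\ast\Z)$, where $M$ is a hyperbolic group with Menger sponge boundary. By \cite{MS} this space does not depend on $M$. Clement and Mackay ask whether the topological type of $\partial_\infty G$ is a.a.s.\ determined between their thresholds, and suggest $\cX$ as a candidate. The answer depends on whether $\lambda$ is bounded.

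\begin{corollary}\label{cor-boundary}
Fix $\ell\geq3$, and let $G\in\cM(m,\ell,p)$.
\begin{enumerate}
\item If $\lambda\leq\log m-\omega$ and $\lambda\to\lambda_0\in[0,\infty]$, then
\[
P(\partial_\infty G\cong\cX)\to
\begin{cases}
0&\text{if }\lambda_0\leq\lambda_\ell,\\[2pt]
\sqrt{\dfrac{e^x-1-(\ell-1)x}{e^x-1-x}}&\text{if }\lambda_\ell<\lambda_0<\infty,\\[6pt]
1&\text{if }\lambda_0=\infty .
\end{cases}
\]
\item If $\lambda\to\infty$ and $p\leq m^{-\ell/2-\epsilon}$, then a.a.s.\ $\partial_\infty G$ is homeomorphic to $\cX$ or to a Menger sponge. For $\lambda\geq\frac34\log m$, it is a.a.s.\ a Menger sponge exactly when no generator is unused.
\end{enumerate}
\end{corollary}

The threshold for finiteness of the outer automorphism group is also $\lambda=\log m+O(1)$.

\begin{corollary}\label{cor-out}
If $p\leq m^{-\ell/2-\epsilon}$ then a.a.s.\ $\Out(G)$ is finite if and only if no generator is unused.
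\end{corollary}

\subsection{Further context and remarks}
For $\ell=3$ the double threshold, with property (T) in place of FA, is due to Antoniuk--\Luczak--\Swiatkowski~\cite{ALS}. De Laat--de la Salle~\cite{dLdlS} obtain (T), and hence FA, for $\ell=3$ and $p\geq(1+\epsilon)\log(m)/8m^2$. This is three times the threshold in Theorem~\ref{thm-main}(3). For $\ell\geq4$, results on (T) such as the recent \cite{OO} need much larger $p$. We also recall a citation of unpublished work by Antoniuk, \Luczak, Prytu\l a, Przytycki and Zaleski on freeness of random triangular groups, which we have not been able to consult.

The constant $\lambda_\ell$ is the known threshold for a random hypergraph to have a $2$-core \cite{Molloy}, and the window is due to Dembo--Montanari~\cite{DM}. So Theorem~\ref{thm-main}(1) is an easy consequence of their work, and the difficulty lies in the converse. In \cite{ALS,CM} non-freeness comes from positive Euler characteristic. That method cannot reach the threshold: for $\ell=3$, even the core has negative Euler characteristic until $\lambda\approx2.754$. The same two constants bound the gap in Newman's theorem on freeness of the fundamental group of a Linial--Meshulam complex \cite{Newman}. In that model, Hoffman--Kahle--Paquette~\cite{HKP} prove a hitting time theorem for (T) which is analogous to Theorem~\ref{thm-criteria}(2).

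Our approach is to give the core a CAT$(-1)$ metric, find a large subcomplex whose link cannot be disconnected by small sets, and rule out splittings by a maximum principle. The use of punctured links to control connectivity at infinity is due to Brady--McCammond--Meier~\cite{BMM}. To exclude the Sierpi\'nski carpet when the Euler characteristic is negative, we use a separator theorem for string graphs. For property FA we combine the minimal length argument of \cite{CM}, which builds on Dahmani--Guirardel--Przytycki~\cite{DGP}, with a first moment bound.

We do not compute the limiting probability of freeness inside its window. Nor do we decide for which bounded $\lambda$ the group $H_0$ has property FA.

\subsection*{Outline of paper}
Sections~\ref{sec-free}, \ref{sec-middle} and \ref{sec-fa} treat the three ranges of Theorem~\ref{thm-main}, together with Theorem~\ref{thm-criteria}. Section~\ref{sec-boundary} completes the proof of Theorem~\ref{thm-structure} and proves the corollaries. Passing to subsequences, we always assume that $\lambda\to\lambda_0\in[0,\infty]$. Constants $C$ may depend on $\ell$ and $\lambda_0$. Actions on trees are without inversions, as can be arranged by subdividing.

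\section{Freeness}\label{sec-free}
Deleting a generator of degree one, together with its relator, does not change the group. Repeating this until it is no longer possible leaves the relators $R_c$, so
\begin{equation}\label{eq-peel}
G\cong G_c\ast F_{q_0},\qquad q_0=m-|S_c|-(|R|-|R_c|).
\end{equation}
Here $q_0$ is at least the number $n_0$ of unused generators.

\begin{lemma}\label{lem-unused}
If $\lambda\leq\log m-\omega$ then $n_0\to\infty$ in probability. If $\lambda=\log m+c+o(1)$ then $n_0$ is asymptotically Poisson with mean $e^{-c}$. If $\lambda\geq\log m+\omega$ then a.a.s.\ $n_0=0$.
\end{lemma}
\begin{proof}
For fixed $k$, there are $(k+O(1/m))\ell2^\ell m^{\ell-1}$ cyclically reduced words of length $\ell$ that involve at least one of $k$ given generators. So for $\lambda=O(\log m)$ the $k$th factorial moment of $n_0$ is $(1+o(1))(me^{-\lambda})^k$. This gives the second claim, and the others follow by monotonicity.
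\end{proof}

Let $\phi(y)=y(1-e^{-y})^{1-\ell}$. Then $y\phi'(y)/\phi(y)=1-(\ell-1)y/(e^y-1)$, so $\phi$ decreases to its minimum $\lambda_\ell$ and then increases. This shows that $\mu\leq1$, with equality only when $\lambda_0=\lambda_\ell$. In particular $\nu\leq\frac12$.

A \emph{slot} is a position in a relator. The next lemma is essentially known \cite{Molloy,DM}. We recall the argument of Janson--Luczak~\cite{JL}, since we need the degrees at $\lambda_0=\lambda_\ell$ as well.

\begin{lemma}\label{lem-core}
Suppose $\lambda_0<\infty$. Then a.a.s.\ one of the following holds.
\begin{enumerate}
\item[(a)] The core is empty.
\item[(b)] We have $\lambda_0\geq\lambda_\ell$, the core has $(x(1-e^{-x})+o(1))m$ slots, and for each $k\geq2$ it has $(e^{-x}x^k/k!+o(1))m$ generators of degree $k$.
\end{enumerate}
Case (a) holds a.a.s.\ if $\lambda\leq\lambda_\ell-\omega m^{-1/2}$, and case (b) holds a.a.s.\ if $\lambda\geq\lambda_\ell+\omega m^{-1/2}$. If $\lambda=\lambda_\ell+O(m^{-1/2})$, both cases have probability bounded away from $0$.
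\end{lemma}
\begin{proof}
By monotonicity we may assume $\lambda_0>0$. The number $N=|R|$ is binomial, with mean $\lambda m/\ell+O(1)$ and standard deviation of order $\sqrt m$. Given $N$, the relators in random order are $N$ independent uniform words of length $\ell$, conditioned to be cyclically reduced and distinct. This condition has probability $e^{-\lambda_0/2}+o(1)$, so we may drop it when proving a.a.s.\ statements.

View the occurrences of letters as balls, placed in $m$ bins and grouped at random into $\ell$-tuples. Give the balls independent exponential lifetimes of mean $1$. Remove a ball which is alone in its bin, take the next $\ell-1$ balls to die as its partners, and repeat. When no ball is alone, the core remains.

Put $y=\lambda_0e^{-t}$. Bins with at least two balls have been affected only by deaths. So, uniformly in the time $t$ until the process stops, there are $(e^{-y}y^k/k!+o(1))m$ bins with $k\geq2$ balls, and these bins hold $(y(1-e^{-y})+o(1))m$ balls in all. We remove $\ell$ balls for every $\ell-1$ deaths, so the total number of balls is $(\lambda_0e^{-t\ell/(\ell-1)}+o(1))m$. The number that are alone is therefore
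\[
y\left((y/\lambda_0)^{1/(\ell-1)}-1+e^{-y}\right)m+o(m),
\]
and the main term has the sign of $\phi(y)-\lambda_0$. Hence the process stops either at $y=x+o(1)$, giving (b), or at $y=o(1)$, when the core has $o(m)$ relators. The expected number of sets of $k$ relators that involve at most $\ell k/2$ generators is at most
\[
\binom Nk\binom m{\lfloor \ell k/2\rfloor}\Big(\frac{\ell k}{2m}\Big)^{\ell k}\leq\Big(C(k/m)^{\ell/2-1}\Big)^k .
\]
The sum of this over $1\leq k\leq\delta m$ tends to $0$ for small $\delta>0$. So in the second case the core is a.a.s.\ empty.

Finally, \cite[Theorem 2.3]{DM} states that for $N$ independent words with $m/N=\ell/\lambda_\ell+rN^{-1/2}$, the probability of a non-empty core tends to $\Phi(-r/\alpha_\ell)$. Here $\Phi$ is the standard normal distribution function and $\alpha_\ell>0$. With monotonicity this gives the two a.a.s.\ claims. If $\lambda=\lambda_\ell+O(m^{-1/2})$, then for any fixed $r_0$ each of the events $r>r_0$ and $r<-r_0$ has probability bounded below. Taking $r_0$ so large that $\Phi(-r_0/\alpha_\ell)<\frac12e^{-\lambda_0/2}$ gives the last claim.
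\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
By Lemma~\ref{lem-core} the core is a.a.s.\ empty. By \eqref{eq-peel} and Lemma~\ref{lem-unused}, $G$ is then free of rank at least two.
\end{proof}

\section{Not free and not FA}\label{sec-middle}
The key result of this section is the following.

\begin{proposition}\label{prop-key}
Suppose $\lambda_\ell\leq\lambda_0<\infty$. Then a.a.s.\ either the core is empty, or $G_c\cong H\ast F_j$, where $j=o(m)$ and $H$ is a one-ended hyperbolic group. The group $H$ is obtained by attaching $b$ bands to a one-ended, torsion-free hyperbolic group $H_0$ of cohomological dimension $2$. Moreover:
\begin{enumerate}
\item if $\lambda_0>\lambda_\ell$ then a.a.s.\ $H_0$ does not split over $\Z$, and $b$ is asymptotically Poisson with mean $\frac12\log\frac{1-\nu}{1-\mu}$;
\item if $\lambda_0=\lambda_\ell$ then a.a.s.\ either the core is empty or $H$ splits over $\Z$.
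\end{enumerate}
\end{proposition}

We first apply it, together with Proposition~\ref{prop-fa} below for unbounded $\lambda$.

\begin{proof}[Proof of Theorems~\ref{thm-criteria}(1) and \ref{thm-main}(2)]
For $\lambda_0<\infty$, Theorem~\ref{thm-criteria}(1) follows from \eqref{eq-peel}, Lemma~\ref{lem-core} and Proposition~\ref{prop-key}.

Suppose $\lambda\to\infty$ and $p\leq m^{-\ell/2-\epsilon}$. Then a.a.s.\ $G$ is torsion-free hyperbolic and its presentation is aspherical; see \cite{ARD} and \cite[Corollary 3.3]{CM}. Its free factor $H=G_c$ is therefore torsion-free hyperbolic, with
\begin{equation}\label{eq-chi}
\chi(H)=1-m+|R|+q_0>1 .
\end{equation}
So $H$ is non-trivial and the core is non-empty. By Proposition~\ref{prop-fa}, $H$ has FA, so it is one-ended by Stallings' theorem \cite{Stallings}.

Theorem~\ref{thm-main}(2), and the claim about the window $\lambda_\ell+O(m^{-1/2})$, now follow from Lemmas~\ref{lem-unused} and \ref{lem-core}.
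\end{proof}

The rest of this section proves Proposition~\ref{prop-key}.

\subsection{The link of the core}
Condition on $S_c$, on the degrees $d_s$ in the core, and on the relators outside the core. We may assume that Lemma~\ref{lem-core}(b) holds. We may also assume that $\max d_s\leq\log m$ and $\sum d_s^3=O(m)$, since these bounds hold a.a.s.\ for the degrees in $R$.

Replacing $R_c$ by other relators with the same degrees does not affect the deletions leading to \eqref{eq-peel}. So the core has the following law. Distribute $d_s$ copies of each $s\in S_c$ uniformly among $D=\sum d_s$ slots, choose signs independently, and condition on the words being cyclically reduced and distinct. By Lemma~\ref{lem-cycles}(1,3) below, this condition has probability bounded away from $0$. We therefore drop it in Lemmas~\ref{lem-expand}--\ref{lem-local}, and restore it afterwards.

Call $s\in S_c$ \emph{light} if $d_s=2$ and \emph{heavy} otherwise. A positive proportion of the generators are heavy. Put
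\[
\nu_m=\frac1D\sum_{s\text{ light}}2=\nu+o(1),\qquad \beta=\frac1D\sum_{s\text{ heavy}}d_s(d_s-1)=O(1).
\]

We use two graphs. The \emph{incidence graph} $\Gamma$ has vertex set $S_c\sqcup R_c$, and one edge for each slot. The \emph{link} $L$ has vertex set $S_c^\pm$, and an edge from $a^{-1}$ to $a'$ for each \emph{corner}, that is, each pair of cyclically consecutive letters $aa'$ in a relator. Both $s$ and $s^{-1}$ have degree $d_s$ in $L$. Sending $s^{\pm1}$ to $s$, and the midpoint of each corner to its relator, gives an immersion $L\to\Gamma$. As $\ell\geq3$, two slots bound at most one corner, so a cycle of $\Gamma$ has at most one lift to $L$.

For a set $U$ of vertices, let $\vol U$ be the sum of their degrees, and let $\partial U$ be the set of edges with exactly one end in $U$.

\begin{lemma}\label{lem-expand}
A.a.s.\ every set $U$ of vertices of $L$ satisfies
\[
\min\{\vol U,\vol U^c\}\leq C(|\partial U|+1)\log m .
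\]
\end{lemma}
\begin{proof}
Fix $U$, and give a letter $a$ the type $\tau(a)=(1_U(a),1_U(a^{-1}))$. A corner $aa'$ lies in $\partial U$ when the second entry of $\tau(a)$ differs from the first entry of $\tau(a')$. Define
\[
M_{ij}=\frac1{2D}\sum_{a\,:\,\tau(a)=(i,j)}d_a,\qquad w=\prod_{s\in S_c}M_{\tau(s)}^{d_s}.
\]
The matrix $M$ is symmetric and its entries sum to $1$. The sequence of types in the slots is uniform on the set $\cT$ of sequences with $DM_{00}$ entries $(0,0)$ and $DM_{11}$ entries $(1,1)$. If instead the entries were independent with law $M$, each member of $\cT$ would have probability $w$, and $\cT$ would be the most likely of at most $(D+1)^2$ outcomes of a multinomial distribution. Hence $1/|\cT|\leq(D+1)^2w$.

Fix a set $J$ of corners, and let $W$ be the matrix with entries $\sqrt{M_{ij}}$. Weight each sequence of types by the product of the corresponding entries of $W$, so that members of $\cT$ have weight $\sqrt w$. The total weight of all sequences whose mismatched corners form the set $J$ is a product, over the relators, of terms $\tr(WP_1\cdots WP_\ell)$, where the $P_i$ are permutation matrices. Each term is at most $1$, because $W$ has Hilbert--Schmidt norm $1$. Therefore
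\[
P(\partial U=J)\leq(D+1)^2\sqrt w .
\]

Suppose both volumes are at least $k$. Then every entry of $M$ is at most $1-k/2D$. Let $h$ be the number of heavy generators. Summing over all $U$ with a given matrix $M$,
\[
\sum_U\sqrt w\leq\prod_{s\in S_c}\sum_{i,j}M_{ij}^{d_s/2}\leq(\max M_{ij})^{h/2}\leq e^{-kh/4D}.
\]
There are at most $(D+1)^2$ matrices $M$, and at most $D^n$ sets $J$ of size $n$. Since $h/D$ is bounded below, taking $k=C(n+1)\log m$ with $C$ large and summing over $n\geq0$ proves the lemma.
\end{proof}

A \emph{band} is a cycle of $\Gamma$ whose generators are all light, and its \emph{length} is the number of these generators. It is \emph{essential} if it does not lift to a cycle of $L$.

\begin{lemma}\label{lem-cycles}
Fix $k\geq1$.
\begin{enumerate}
\item A.a.s.\ each connected subgraph of $\Gamma$ with at most $k$ vertices contains at most one cycle.
\item A.a.s.\ each connected subgraph of $L$ with at most $\sqrt{\log m}$ heavy vertices contains at most one cycle, and any such cycle embeds in $\Gamma$.
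\item The numbers of essential bands of lengths $i=1,\dots,k$, and the number of loops in $L$, are asymptotically independent and Poisson. Their means are $(\mu^i-\nu^i)/2i$ and $(\nu+\beta)/2$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $n\leq\log^2m$ disjoint pairs of slots, and mark $h$ of them. The probability that each pair holds a single generator, that these generators are distinct, and that exactly the marked ones are heavy, is at most
\begin{equation}\label{eq-pairs}
(1+o(1))\,\nu_m^{n-h}\beta^hD^{-n}.
\end{equation}
For fixed $n$ this is an asymptotic equality.

(1) A minimal connected graph with two cycles has one more edge than it has vertices, and maximum degree at most $4$. The expected number of copies in $\Gamma$ of such a graph of bounded size is $O(\log m/m)$.

(2) A path in $\Gamma$ can leave a relator through any of $\ell-1$ slots, but a path in $L$ has only one way to continue across a corner. So by \eqref{eq-pairs}, the expected number of embedded paths in $\Gamma$ that start at a given slot, lift to $L$, and pass through $n$ generators of which $h$ are heavy, is
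\[
O\Big(\binom nh\nu_m^{n-h}\beta^h\Big).
\]
Since $\nu\leq\frac12$, the sum over $n$ is at most $C^{h+1}$. Also, a.a.s.\ no such path passes through $C\log m$ consecutive light generators. So paths with $h\leq\sqrt{\log m}$ have $n\leq\frac12\log^2m$.

Consider a non-backtracking walk in $L$ that visits at most $\sqrt{\log m}$ heavy vertices, and suppose its image in $\Gamma$ contains two cycles. Stop it when this first happens. Its image is then the union of two paths as above. The second starts on the first, and each ends by hitting a vertex already visited. Each of these two collisions costs a factor $(\log m)^{O(1)}/m$, and there are $O(m)$ starting slots. So the expected number of such images is at most
\[
m\cdot C^{\sqrt{\log m}}(\log m)^{O(1)}m^{-2}\to0 .
\]
Immersions of graphs are $\pi_1$-injective, so the first assertion follows. It follows too that a cycle as in the statement covers a cycle of $\Gamma$. It does so only once, by uniqueness of lifts.

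(3) There are $(1+o(1))(D(\ell-1))^i$ sequences of $i$ relators with an ordered pair of slots chosen in each. By \eqref{eq-pairs}, the expected number of bands of length $i$ tends to $\mu^i/2i$. For a band that lifts to $L$, we choose instead $i$ oriented corners, in $(1+o(1))(2D)^i$ ways, and the signs must agree, which has probability $2^{-i}$. This gives $\nu^i/2i$. The same count gives $(\nu+\beta)/2$ for loops. In the joint factorial moments, overlapping cycles contribute $o(1)$ as in (1), and disjoint cycles give the product of the means. The method of moments completes the proof.
\end{proof}

\subsection{A well-connected subcomplex}
Fix an integer $K\geq1$. Call a cycle of $\Gamma$ \emph{bad} if it is one of the following:
\begin{itemize}
\item the image of a cycle of $L$ with at most $40$ heavy vertices;
\item a band, of any length if $\lambda_0>\lambda_\ell$, and of length at most $K$ if $\lambda_0=\lambda_\ell$.
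\end{itemize}
A \emph{block} is a component of the graph obtained from $\Gamma$ by deleting the heavy generators. Given a bad cycle $Z$, the blocks meeting $Z$ have \emph{level} $0$. Inductively, the new heavy generators adjacent to blocks of level $2i$ have level $2i+1$, and the new blocks adjacent to those have level $2i+2$. Let $\Gamma_Z$ be the subgraph of $\Gamma$ spanned by the blocks and heavy generators of level at most $121$.

\begin{lemma}\label{lem-local}
A.a.s.\ the graphs $\Gamma_Z$ are disjoint and have at most $\log\log m$ vertices in total, and $Z$ is the only cycle in $\Gamma_Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-cycles}(1), it is enough to show that the total size of these graphs is bounded in probability.

By \eqref{eq-pairs}, the expected number of bad cycles through $n\leq\log^2m$ generators is $O(\theta^n)$ for some $\theta<1$. Here we use $\nu<1$ for the first kind, and $\mu<1$ for bands when $\lambda_0>\lambda_\ell$. A.a.s.\ there are no longer bad cycles, as they would contain long paths of light generators. So it is enough to consider cycles of bounded length. The expected number of these is bounded.

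Condition on one such cycle being present, and explore outwards from it. For any bounded number of steps, the exploration converges in law to a branching process. In this process a slot holds a light generator with probability $\nu$, and then leads to one new relator with $\ell-1$ new slots. Otherwise it holds a heavy generator, whose degree is bounded in probability because $\sum d_s^3=O(m)$. The same bound applies to generators on the cycle. Each block is thus explored by non-degenerate Galton--Watson processes of mean $\mu\leq1$, which die out almost surely. So the first $121$ levels are almost surely finite, as required.
\end{proof}

From now on the relators are cyclically reduced, $m$ is large, and the a.a.s.\ conclusions above hold. The remaining arguments are deterministic.

Let $Y$ be the presentation, or its $2$-complex, obtained from the core by deleting all blocks and heavy generators of level at most $20$, for all bad cycles. The generators of level $21$ each lose one slot, and the other remaining generators lose none. So every generator of $Y$ has degree at least $2$ in $Y$. Write $L_Y\subset L$ for the link of $Y$.

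\begin{lemma}\label{lem-clean}
Every cycle of $L$ that meets $L_Y$ has more than $40$ vertices which are not vertices of degree $2$ in $L_Y$. If $\lambda_0>\lambda_\ell$, then every cycle in the incidence graph of $Y$ passes through a generator of degree at least $3$ in $Y$.
\end{lemma}
\begin{proof}
In either case we have a closed non-backtracking walk in $\Gamma$ that meets $Y$. Suppose it visits a generator of level $21$. In one of its two directions it then enters level $22$, and by Lemma~\ref{lem-local} it must continue through generators of levels $23,25,\dots,121$. These $50$ generators have degree at least $3$ in $Y$. If it visits no generator of level $21$, it lies in $Y$ and the degrees along it are unchanged. A counterexample would then be a bad cycle, and these were deleted.
\end{proof}

Now cut every relator of the core into $\ell-2$ triangles, adding the diagonals as new light generators. This subdivides each edge of $L$ into at most $\ell$ edges, and replaces each relator vertex of $\Gamma$ by a tree. We keep the same notation for the triangulated objects. Lemmas~\ref{lem-cycles}(2) and \ref{lem-clean} still hold, and each $\Gamma_Z$ still has only one cycle.

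Only $O(\log\log m)$ edges of $L$ are missing from $L_Y$. Applying Lemma~\ref{lem-expand} to the original vertices in a set $U$, we get
\begin{equation}\label{eq-expand}
|U|\leq(|\partial U|+1)\log^3m
\end{equation}
whenever $U$ contains at most half of the vertices of $L_Y$, where now $\partial U$ is taken in $L_Y$.

\begin{lemma}\label{lem-connected}
\begin{enumerate}
\item Let $B$ be a possibly empty subtree of $L$ of diameter at most $8$. The vertices of $L_Y$ outside $B$ span a connected subgraph, which has more than half of the vertices of $L_Y$.
\item Let $B$ be a set of at most two points of $L_Y$. One component of $L_Y\setminus B$ has more than half of the vertices. At most one other component contains a vertex. If there is one, it is an arc joining two distinct points of $B$, and all its vertices have degree $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2), subdivide so that $B$ consists of vertices. In either case let $P$ be a component of the subgraph spanned by the vertices outside $B$, and suppose $P$ has at most half of the vertices. Degrees are at most $\log m$, so $B$ and $\partial P$ have size $(\log m)^{O(1)}$. By \eqref{eq-expand}, so does $P$. By Lemma~\ref{lem-clean}, $P$ is not a circle of vertices of degree $2$.

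Form a connected graph $\Theta$ from $P$ and the edges of $L_Y$ joining it to $B$, by contracting the components of $B$ to points and suppressing the vertices of $P$ of degree $2$. It has $n\leq(\log m)^{O(1)}$ vertices, and all but at most two have degree at least $3$. We claim $n<20$.

Let $k=\lfloor(\log m)^{1/3}\rfloor$. A connected subgraph of $\Theta$ with two cycles and at most $k$ edges would lift to a connected subgraph of $L$ with two cycles and $O(k)$ heavy vertices. (The only heavy vertices that were suppressed have level $21$, and there are $O(\log\log m)$ of these.) This is impossible by Lemma~\ref{lem-cycles}(2). So the cycles of $\Theta$ of length at most $k/4$ are at distance at least $k/2$ from each other, and there are at most $1+n/10$ of them. Delete an edge from each. If $n\geq20$, at least $\frac32n-3-\frac1{10}n\geq\frac54n$ edges remain. A graph of average degree at least $\frac52$ has a cycle of length $O(\log n)$ \cite{AHL}. As $\log n=o(k)$, this is a contradiction.

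A cycle of $\Theta$ would now lift to a cycle of $L$ contradicting Lemma~\ref{lem-clean}, since at most $20+9$ of its vertices fail to have degree $2$ in $L_Y$. So $\Theta$ is a tree with at most two leaves. This is possible only in case (2), with $\Theta$ a single edge joining the two points of $B$. Two such arcs would also contradict Lemma~\ref{lem-clean}. Finally, $B$ and such an arc contain $o(m)$ vertices, so some component has more than half of the vertices.
\end{proof}

\subsection{A negatively curved metric}
We use \cite{BH} for standard facts on CAT$(-1)$ spaces. In particular, a complex of hyperbolic triangles is locally CAT$(-1)$ if all cycles in its vertex links have length at least $2\pi$.

\begin{lemma}\label{lem-metric}
The group given by any subpresentation of the core that is obtained by deleting blocks is the fundamental group of a finite, one-vertex, locally CAT$(-1)$ triangle complex. This agrees with the triangulated presentation complex outside the blocks of level at most $2$, and there its triangles are equilateral. All its triangles have one of three shapes, independent of $m$, whose angles lie strictly between $24^\circ$ and $180^\circ$.
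\end{lemma}
\begin{proof}
The link has no loops. Each cycle with at most $14$ edges is the lift of a bad cycle $Z$.

A cycle with two edges comes from triangles $a_1a_2a_3$ and $a_1a_2a_4$, up to rotation and inversion. The four generators involved are distinct, as $\Gamma_Z$ has only one cycle. Delete the second triangle and identify $a_4$ with $a_3$. This preserves the group and turns $\Gamma_Z$ into a tree, so it creates no new link cycle with at most $14$ edges.

For each remaining link cycle with $3$ to $14$ edges, give its generators length $0.55$. Give all other generators length $1$. By Lemma~\ref{lem-local}, a triangle has two short sides exactly when the corner between them lies on one of these cycles, and no triangle has three. Euclidean triangles with these side lengths have all angles greater than $24.5^\circ$, and the angle between two short sides exceeds $130^\circ$. Multiply all lengths by a small absolute constant and use hyperbolic triangles, so that these angles still exceed $24^\circ$ and $120^\circ$. As $15\cdot24=3\cdot120=360$, the link condition holds.
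\end{proof}

Applied to the whole core, this shows that $G_c$ is torsion-free hyperbolic. We now find the groups $H_0$ and $H$, working for the moment with the untriangulated relators.

If a block is a tree, its relators glue along its light generators to form a disc. So they can be replaced by one relator in the heavy generators, and each light generator of the block is a word in these. If a block contains a bad band, eliminating all but one light generator $t$ leaves a relator $twt^{-1}w'$ or $twtw'$. Here $w,w'$ are words in the heavy generators, not both empty, and by Lemma~\ref{lem-local} no generator occurs twice in $ww'$. There are three cases.
\begin{itemize}
\item The relator is $twt^{-1}w'$ with $w$ or $w'$ empty. This is the case where the band is not essential. Then $t$ cancels, and generates a free factor.
\item The relator is $twt^{-1}w'$ with $w,w'$ non-empty. We call $w$ and $w'$ the \emph{boundary words}.
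\item The relator is $twtw'$. Substituting $tw^{-1}$ for $t$ turns it into $t^2w^{-1}w'$. The boundary word is $w^{-1}w'$.
\end{itemize}

Let $b$ be the number of essential bad bands and $j$ the number of other bands, so $b,j\leq\log\log m$. Delete from the core the $b$ blocks containing essential bad bands, and let $X$ be the complex given by Lemma~\ref{lem-metric}. It contains $Y$. Let $H_0\leq\pi_1X$ be the subgroup generated by the generators of $Y$.

\begin{lemma}\label{lem-bands}
We have $\pi_1X=H_0\ast F_j$ and $G_c=H\ast F_j$, where $H$ is obtained from $H_0$ by attaching $b$ bands.
\end{lemma}
\begin{proof}
A heavy generator of level $i\leq19$ has degree at least $3$, and at most two of its slots lie at level $i-1$. So it occurs in a block of level $i+1$. This block is a tree, the generator occurs in it only once, and its other heavy generators have level $i+2$. By downward induction on $i$, all heavy generators lie in $H_0$. Hence so do the light generators of the deleted tree blocks. The first case above now gives $\pi_1X=H_0\ast F_j$.

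It remains to check that the boundary words of an essential bad band $Z$ are non-trivial in $\pi_1X$. Removing the block of $Z$ from $\Gamma_Z$ leaves a forest, with the generators of level $1$ in different trees, and Lemma~\ref{lem-metric} makes no changes there. If $a,a'$ are cyclically consecutive letters of a boundary word, it follows that every path from $a^{-1}$ to $a'$ in the link of $X$ has at least $8$ edges. Such a path has length greater than $\pi$. So the word is a closed local geodesic in $X$, and is non-trivial.
\end{proof}

\subsection{Actions on trees}
The next lemma is a geometric form of the minimality argument in \cite[Proposition 4.6]{CM}. It applies to any group.

\begin{lemma}\label{lem-centre}
Let a group with a finite generating family $\Sigma$ act on a tree, and let the vertex $o$ minimise $\sum_{s\in\Sigma}d(o,so)$. For each edge $f$ at $o$, there are at most $|\Sigma|$ letters $a\in\Sigma^\pm$ such that $[o,ao]$ starts with $f$.
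\end{lemma}
\begin{proof}
Let $o'$ be the other end of $f$, and let $n(s)\in\{0,1,2\}$ count such letters among $s$ and $s^{-1}$. Then $d(o',so')\leq d(o,so)+2-2n(s)$; when $n(s)=2$, we use that $s$ does not invert $f$. Summing over $s$ and using minimality gives $\sum n(s)\leq|\Sigma|$.
\end{proof}

Let $\tX$ be the universal cover of $X$, with base vertex $v_0$. Let $\tY$ be the component of the preimage of $Y$ that contains $v_0$. Its vertex set is $H_0$, and each of its vertex links is $L_Y$. Given a colouring of these vertices with two colours, call an edge of $\tY$ \emph{cut} if its ends have different colours. Each triangle has zero or two cut sides. Call a vertex \emph{stable} if at most half of the edges of $\tY$ at it are cut.

Let $A\subset\tX$ be a point or a geodesic line. For an edge $e$ of $\tY$ disjoint from $A$, let $z(e)$ be the point of $e$ nearest to $A$. Write $e\to e'$ if there is a triangle $\Delta$ of $\tY$ containing $z=z(e)$ such that:
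\begin{itemize}
\item all directions into $\Delta$ at $z$ make an angle at least $\pi/2$ with the shortest geodesic $\gamma$ from $z$ to $A$; and
\item $e'$ is a side of $\Delta$ that does not contain $z$.
\end{itemize}
In this case the nearest point projection to $\gamma$ sends $\Delta$ to one end of $\gamma$ and $A$ to the other. The projection does not increase distances, and $\tX$ contains no flat quadrilateral. So $z$ is the unique point of $\Delta$ nearest to $A$, and $d(e',A)>d(e,A)$.

\begin{lemma}\label{lem-outward}
Let $e$ be a cut edge which is disjoint from $A$ and has stable ends. Then $e\to e'$ for some cut edge $e'$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the direction from $z=z(e)$ to $A$. It makes an angle at least $\pi/2$ with each direction along $e$ at $z$.

Suppose $z$ is interior to $e$. Then $\sigma$ is perpendicular to $e$ and points into one triangle of $\tX$. Since $e$ lies in at least two triangles of $\tY$, we may take $\Delta$ to be a different one. Let $e'$ be its second cut side.

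Suppose $z$ is a vertex. The open ball of radius $\pi/2$ about $\sigma$ in the link of $X$ is a tree, and paths in it have fewer than $8$ edges. If it meets $L_Y$, it is too far from the blocks of level at most $2$ to be affected by Lemma~\ref{lem-metric}, so its vertices span a subtree of $L$. By Lemma~\ref{lem-connected}(1), the vertices of $L_Y$ outside the ball span a connected graph containing more than half of the vertices. One of these vertices is the cut edge $e$, and by stability not all are cut. So some corner of $\tY$ at $z$ has both its sides outside the ball, with exactly one of them cut. This corner has angle less than $\pi$, so it misses the ball altogether. Take $\Delta$ to be its triangle, and $e'$ to be the side opposite $z$.
\end{proof}

\begin{lemma}\label{lem-fixed}
Every action of $H_0$ on a tree with trivial edge stabilisers fixes a vertex. If $\lambda_0>\lambda_\ell$, the same holds for actions with cyclic edge stabilisers.
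\end{lemma}
\begin{proof}
Choose $o$ as in Lemma~\ref{lem-centre} for the generators of $Y$, including the diagonals. Suppose some generator $s$ moves $o$, and let $f$ be an edge of $[o,so]$. Colour $g\in H_0$ by the side of $f$ on which $go$ lies. Then some edge is cut, and by Lemma~\ref{lem-centre} every vertex is stable. An edge from $g$ to $ga$ is cut exactly when $g^{-1}f\subset[o,ao]$. So the cut edges form finitely many orbits under the stabiliser of $f$.

If this stabiliser is trivial, let $A$ be a point in the interior of a triangle. A cut edge farthest from $A$ then contradicts Lemma~\ref{lem-outward}.

Otherwise $\lambda_0>\lambda_\ell$ and the stabiliser is infinite cyclic. Let $A$ be its axis in $\tX$. The distance from $A$ again attains a maximum on the cut edges, so by Lemma~\ref{lem-outward} \emph{every cut edge meets $A$}.

Let $v\in A$ be a vertex of $\tY$, let $\sigma,\sigma'$ be the two directions of $A$ at $v$, and let $U$ be the set of vertices of $L_Y$ given by cut edges at $v$. If a corner at $v$ lies in $\partial U$, then the opposite side of its triangle is cut, and so meets $A$. By convexity, the closed corner contains $\sigma$ or $\sigma'$. So by stability and Lemma~\ref{lem-connected}(2),
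\begin{equation}\label{eq-arc}
U\setminus\{\sigma,\sigma'\}\text{ lies on a single arc of degree $2$ vertices from $\sigma$ to $\sigma'$.}
\end{equation}
We claim that each cut edge $e$ lies in only two triangles of $\tY$. There are three possibilities for $e\cap A$.
\begin{itemize}
\item It is an end of $e$. Then the claim follows from \eqref{eq-arc}.
\item It is an interior point of $e$. Then $A$ enters two of the triangles at $e$. A third triangle would meet $A$ only in that point, so its other cut side would miss $A$.
\item It is all of $e$. Each triangle at $e$ has a second cut side. If there were three triangles, two of these sides would share an end $v$ with $e$. At $v$, the direction $\sigma$ of $e$ would then have two neighbours in $U$, joined to it by corners that do not reach $\sigma'$. This contradicts \eqref{eq-arc}.
\end{itemize}
Passing from each cut edge across a triangle to the next, we obtain an infinite non-backtracking walk in the incidence graph of $Y$ that uses only generators of degree $2$. This contradicts Lemma~\ref{lem-clean}.
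\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
The groups $H_0$ and $H$ are free factors of $\pi_1X$ and $G_c$, so they are torsion-free hyperbolic of cohomological dimension at most $2$. The edges of $Y$ are geodesic loops, so $H_0\neq1$. By Lemma~\ref{lem-fixed} and Stallings' theorem, $H_0$ is one-ended. In particular its cohomological dimension is $2$.

Let $H$ act on a tree with trivial edge stabilisers. Then $H_0$ fixes a vertex $o$, and each non-trivial element of $H_0$ fixes only $o$. Each $t_i$ conjugates a non-trivial element of $H_0$ into $H_0$, so it fixes $o$ too. Hence $H$ is one-ended.

Suppose $\lambda_0>\lambda_\ell$. By Lemma~\ref{lem-fixed}, $H_0$ does not split over $\Z$. Also $b$ counts all essential bands. By Lemma~\ref{lem-cycles}(3), and the bound on long bands in the proof of Lemma~\ref{lem-local}, $b$ is asymptotically Poisson with mean
\[
\sum_{i\geq1}\frac{\mu^i-\nu^i}{2i}=\frac12\log\frac{1-\nu}{1-\mu}.
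\]
By the independence in Lemma~\ref{lem-cycles}(3), conditioning on $L$ having no loops does not change this limit.

If $\lambda_0=\lambda_\ell$, the limiting mean of $b$ is $\sum_{i\leq K}(1-\nu^i)/2i$, which tends to infinity with $K$. Since $H$ splits over $\Z$ whenever $b\geq1$, and $H$ does not depend on $K$ up to isomorphism, (2) follows.
\end{proof}

\section{Property FA}\label{sec-fa}
The remaining parts of Theorems~\ref{thm-main} and \ref{thm-criteria} come from the following result.

\begin{proposition}\label{prop-fa}
If $\lambda\to\infty$ then a.a.s.\ $G_c$ has property FA. If $\lambda\geq\frac34\log m$ then a.a.s.\ $G=H\ast F_{n_0}$, where $H$ is generated by the used generators and has property FA.
\end{proposition}

We need two lemmas. Fix $\delta\in(0,\frac1{10})$ with $(1-2\delta)^{\ell-1}-2^\ell\delta\geq0.9$. The first lemma adapts \cite[Lemma 4.3 and Proposition 4.6]{CM}.

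\begin{lemma}\label{lem-most}
If $\lambda\to\infty$ then a.a.s., for every action of $G$ on a tree, some vertex is fixed by all but at most $\delta m$ generators.
\end{lemma}
\begin{proof}
If $V_1,\dots,V_\ell\subset S^\pm$ each have at least $\delta m$ elements, then $V_1\cdots V_\ell$ contains at least $(\delta m-2)^\ell$ cyclically reduced words. Since $4^{\ell m}\exp(-p(\delta m-2)^\ell)\to0$, a.a.s.\ every such product contains a relator.

Choose $o$ as in Lemma~\ref{lem-centre}, and suppose more than $\delta m$ generators move $o$. A relator cannot consist of one letter that moves $o$ and $\ell-1$ letters that fix it. So fewer than $\delta m$ letters fix $o$.

For each other letter $a$, let $\alpha(a)$ be the first edge of $[o,ao]$. Each value of $\alpha$ is taken at most $m$ times. So we can divide the edges at $o$ into classes $P$ and $Q$, each containing $\alpha(a)$ for at least $m/2$ letters $a$. Give $a$ the type $PP$, $PQ$, $QP$ or $QQ$, according to the classes of $\alpha(a)$ and $\alpha(a^{-1})$.

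A word $a_1\cdots a_\ell$ with $\alpha(a_i^{-1})\neq\alpha(a_{i+1})$ for all $i<\ell$ moves $o$, so it is not a relator. Taking every $V_i$ to be the set of letters of type $PQ$, we see that there are fewer than $\delta m$ such letters. The same holds for $QP$. Then types $PP$ and $QQ$ each have at least $\delta m$ letters, and taking these alternately as the $V_i$ gives a contradiction.
\end{proof}

For $U\subset S$ and a word $r$, let $a(r)$ be the number of letters of $r$ in $U^\pm$. Call $U$ \emph{closed} if no relator has $a(r)=1$. The generators that move a given vertex of a tree form a closed set. Let $I(U)$ be the bipartite graph on $U$ and the relators meeting $U$, with an edge for each slot holding a letter of $U^\pm$.

\begin{lemma}\label{lem-closed}
If $\lambda\to\infty$ then a.a.s.\ $I(U)$ is a forest for every closed set $U$ with $|U|\leq\delta m$. If $\lambda\geq\frac34\log m$ then a.a.s.\ every such set consists of unused generators.
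\end{lemma}
\begin{proof}
Fix $U$ with $1\leq k=|U|\leq\delta m$. At least $2\ell k(2m-2k-1)^{\ell-1}$ cyclically reduced words have $a(r)=1$. So $U$ is closed with probability at most $\exp(-(1-2\delta)^{\ell-1}\lambda k)$.

The variable $E(U)=\sum_{r\in R}\max\{a(r)-1,0\}$ is independent of this event. The expected number of relators with $a(r)=i$ is at most $\binom\ell i\lambda k(k/m)^{i-1}$. So for $z=\delta m/k\geq1$,
\[
\mathbb{E}\,z^{E(U)}\leq\exp\Big(\lambda k\sum_{i=2}^\ell\binom\ell i\delta^{i-1}\Big)\leq\exp(2^\ell\delta\lambda k).
\]
By Markov's inequality, the expected number of closed sets of size $k$ with $E(U)\geq k-n$ is at most
\begin{equation}\label{eq-closed}
\binom mk\Big(\frac k{\delta m}\Big)^{k-n}e^{-0.9\lambda k}\leq m^n\big(\delta^{-1}e^{1-0.9\lambda}\big)^k\qquad(n=0,1).
\end{equation}

The generators in one component of $I(U)$ form a closed set, so we may assume that $I(U)$ is connected. Then $E(U)\geq k-1$, and $E(U)\geq k$ if $I(U)$ contains a cycle. Summing \eqref{eq-closed} with $n=0$ over $k\geq1$ gives $o(1)$, which proves the first claim.

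If $\lambda\geq\frac34\log m$, summing with $n=1$ over $k\geq2$ gives $O(m^{-0.35})$. So a.a.s.\ $k=1$. A closed singleton for which $I(U)$ is a forest is an unused generator.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fa}]
An action of $G_c$ on a tree extends to $G$, by letting the other free factor in \eqref{eq-peel} act trivially. By Lemmas~\ref{lem-most} and \ref{lem-closed}, there is a vertex such that the set $U$ of generators moving it has $I(U)$ a forest. In the subgraph of $I(U)$ spanned by $U\cap S_c$ and the core relators meeting it, every vertex has degree at least $2$. So this subgraph is empty, and $G_c$ fixes the vertex.

For the second claim, extend an action of $H$ in the same way and use the second part of Lemma~\ref{lem-closed}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main}(3) and \ref{thm-criteria}(2)]
For $\lambda\geq\frac34\log m$, Proposition~\ref{prop-fa} shows that a.a.s.\ $G$ has FA if and only if $n_0=0$. Lemma~\ref{lem-unused} then gives Theorem~\ref{thm-main}(3) and the limit $e^{-e^{-c}}$.

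For the hitting time, give the words independent uniform labels in $[0,1]$, and add them in order as $p$ increases. Let $S_0$ be the set of generators unused when $\lambda=\frac34\log m$. A.a.s.\ $1\leq|S_0|\leq m^{0.3}$, and at that time the group $H$ generated by $S\setminus S_0$ has FA. By the time $\lambda=2\log m$, a.a.s.\ all generators are used. The expected number of relators added in between that have two letters in $S_0^\pm$ is $O(|S_0|^2\log m/m)=o(1)$.

So at the first step when no generator is unused, each $s\in S_0$ is the only letter from $S_0$ in some relator. The group is then a quotient of $H$, and has FA. At all earlier steps it maps onto $\Z$.
\end{proof}

\section{Boundaries and outer automorphisms}\label{sec-boundary}
We use the following results.
\begin{itemize}
\item[(KK)] Suppose a torsion-free hyperbolic group of cohomological dimension $2$ does not split over a trivial or cyclic subgroup. Then its boundary is one-dimensional \cite{BM}, and is a Menger sponge or a Sierpi\'nski carpet. In the second case the group has negative Euler characteristic \cite{KK}.
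\item[(B)] If a one-ended hyperbolic group splits over $\Z$, its boundary has a local cut point, and so is not a Menger sponge \cite[Theorem 6.2]{Bowditch}.
\item[(MS)] If $H,H'$ are one-ended hyperbolic groups and $q,q'\geq1$, then $H\ast F_q$ and $H'\ast F_{q'}$ have homeomorphic boundaries if and only if $H$ and $H'$ do. The components of $\partial_\infty(H\ast F_q)$ are points and copies of $\partial_\infty H$ \cite{MS}.
\item[(M)] The intersection graph of a finite family of arcs in the plane, if it has $k\geq2$ edges, has a set of $O(\sqrt k\log k)$ vertices whose removal leaves two parts with no edges between them, each having at most two thirds of the vertices \cite{Matousek}.
\end{itemize}
The last statement also holds for compact connected sets in place of arcs. Indeed, we can thicken these to connected open sets with the same intersection graph, and then choose suitable arcs inside them.

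\begin{proposition}\label{prop-nonplanar}
If $\lambda_\ell<\lambda_0<\infty$ then a.a.s.\ $\partial_\infty H_0$ does not embed in the plane.
\end{proposition}
\begin{proof}
Keep the notation of Section~\ref{sec-middle}, and take $A=\{v_0\}$. For a point $z\neq v_0$ of $\tX\cup\partial_\infty\tX$, let $\dir(z)$ be the initial direction of the geodesic from $v_0$ to $z$. This defines a continuous map to the link of $X$, which we give its angular path metric.

\emph{Step 1. There is an absolute constant $\kappa$ such that, for any chain $e_0\to e_1\to\cdots$, each $\dir(z(e_i))$ is within $\kappa$ of $\dir(z(e_0))$.}

Write $z_i=z(e_i)$ and $\rho_i=d(v_0,z_i)$. As $e_0$ misses $v_0$, the distance $\rho_0$ is bounded below by an absolute constant. Comparison with the hyperbolic plane gives
\[
\cosh\rho_{i+1}\geq\cosh\rho_i\cosh d(z_i,z_{i+1}),\qquad
d(\dir z_i,\dir z_{i+1})\leq\frac{d(z_i,z_{i+1})}{\sinh\rho_i}.
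\]
So it is enough to show that one of any nine consecutive steps has length at least some absolute constant $c>0$. For then $\rho_i$ grows linearly, and the bounds on the right have a bounded sum.

The triangles of $\tY$ are equilateral of a fixed size. Choose $c$ less than their height, and so small that points on different sides at distance less than $c$ are within a third of a side of the common vertex. Suppose the nine steps from $z_0$ to $z_9$, say, are shorter than $c$. Then $z_0,\dots,z_8$ are not vertices, and $e_0,\dots,e_8$ are distinct edges at a single vertex $v$. They form a path in its link of length more than $8\cdot24^\circ>\pi$. Each $e_i$ has a point nearer to $v_0$ than $v$ is, so makes an angle less than $\pi/2$ with $[v,v_0]$. But an open ball of radius $\pi/2$ in the link is a convex tree, and contains no such path.

\emph{Step 2. Adjacent vertices of $L_Y$ give points of the boundary that can be joined without changing direction much.}

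For each vertex $y$ of $L_Y$, choose a geodesic ray from $v_0$ in the $1$-skeleton of $\tY$ with initial direction $y$. This is possible because balls of radius $\pi$ in the link have only $(\log m)^{O(1)}$ vertices. Let $\xi_y$ be its endpoint, and define the compact set
\[
\Omega_y=\{\xi\in\partial_\infty\tX: d(\dir\xi,y)\leq\kappa+\pi\}.
\]
Let $C_y$ be the component of $\Omega_y$ containing $\xi_y$. We claim that $\xi_{y'}\in C_y$ whenever $y'$ is adjacent to $y$ in $L_Y$.

Suppose not. Then $\Omega_y$ is a disjoint union of two compact sets, containing $\xi_y$ and $\xi_{y'}$ respectively. Choose disjoint neighbourhoods of these in $\tX\cup\partial_\infty\tX$. Colour the vertices of $\tY$ so that the two neighbourhoods receive different constant colours.

Form an edge path $\gamma$ from $\xi_y$ to $\xi_{y'}$ by replacing the first edges of the two rays by the third side of the triangle they span. Let $\cE$ be the set of edges reached from edges of $\gamma$ by finite chains $e_0\to\cdots\to e_i$, $i\geq0$. Let $V$ be the set of their ends. By Step 1, $V$ accumulates only at points of $\Omega_y$. So only finitely many cut edges meet $V$.

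Changing the colour of an unstable vertex of $V$ reduces the number of these edges. After finitely many changes, then, every vertex of $V$ is stable. The two ends of $\gamma$ still have different colours, so $\gamma$ contains a cut edge. Lemma~\ref{lem-outward} now gives infinitely many cut edges in $\cE$, a contradiction.

\emph{Step 3. The union of the sets $C_y$ is not planar.}

By Step 2, the intersection graph of the sets $C_y$ contains $L_Y$ as a spanning subgraph. On the other hand, $C_y$ and $C_{y'}$ are disjoint unless $d(y,y')\leq2\kappa+2\pi$. Degrees in the link of $X$ are $O(\log m)$, so the intersection graph has at most $m(\log m)^{O(1)}$ edges.

If the union were planar, (M) would give a separating set of at most $m^{1/2+o(1)}$ vertices. The smaller of the two remaining parts would be a set $U$ with between a quarter and a half of the vertices of $L_Y$, and with $|\partial U|\leq m^{1/2+o(1)}$. This contradicts \eqref{eq-expand}.

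Finally, $L_Y$ is connected, so the union of the sets $C_y$ is connected. It therefore lies in a copy of $\partial_\infty H_0$ inside $\partial_\infty\tX=\partial_\infty(H_0\ast F_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
(1) We have $q=q_0+j$, so the formula for $q$ follows from \eqref{eq-peel} and Lemma~\ref{lem-core}. By Proposition~\ref{prop-key}, (KK) applies to $H_0$, and Proposition~\ref{prop-nonplanar} rules out the carpet. The law of $b$ is given by Proposition~\ref{prop-key}(1).

(2) Here $H=G_c$ has FA by Proposition~\ref{prop-fa}. Its boundary is a Menger sponge by (KK) and \eqref{eq-chi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-boundary}]
(1) If $G$ is free, its boundary is totally disconnected and is not $\cX$. Otherwise a.a.s.\ $G\cong H\ast F_q$ with $q\geq2$. By (MS), $\partial_\infty G\cong\cX$ exactly when $\partial_\infty H$ is a Menger sponge.

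For $\lambda_0=\lambda_\ell$ this a.a.s.\ fails, by Proposition~\ref{prop-key}(2) and (B). For $\lambda_0=\infty$ it a.a.s.\ holds, by Theorem~\ref{thm-structure}(2). In between, Theorem~\ref{thm-structure}(1) and (B) show that it a.a.s.\ holds exactly when $b=0$. The probability of this tends to $\sqrt{(1-\mu)/(1-\nu)}$, which is the stated value.

(2) By Theorem~\ref{thm-structure}(2) and (MS), the boundary is a Menger sponge if $q=0$, and is $\cX$ otherwise. For $\lambda\geq\frac34\log m$, Proposition~\ref{prop-fa} gives $q=n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-out}]
If no generator is unused, then a.a.s.\ $G$ is a torsion-free hyperbolic group with property FA. So $\Out(G)$ is finite, as in \cite[Corollary 1.6]{DGP}.

If $t$ is unused, write $G=G'\ast\langle t\rangle$. By Theorem~\ref{thm-criteria}(1) and Lemmas~\ref{lem-unused} and \ref{lem-core}, a.a.s.\ $G'$ is non-abelian free or has a one-ended hyperbolic free factor. In either case it is infinite, and its centraliser in $G$ is trivial. So the automorphisms that fix $G'$ pointwise and send $t$ to $tg$, for $g\in G'$, represent distinct elements of $\Out(G)$.
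\end{proof}

\begin{thebibliography}{BMM03}

\bibitem[AHL02]{AHL}
N.~Alon, S.~Hoory, and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs Combin.}, 18:53--57, 2002.

\bibitem[A{\L}{\'S}15]{ALS}
S.~Antoniuk, T.~\Luczak, and J.~\Swiatkowski.
Random triangular groups at density 1/3.
\emph{Compos. Math.}, 151:167--178, 2015.

\bibitem[ARD20]{ARD}
C.~J. Ashcroft and C.~M. Roney-Dougal.
On random presentations with fixed relator length.
\emph{Comm. Algebra}, 48:1904--1918, 2020.

\bibitem[BM91]{BM}
M.~Bestvina and G.~Mess.
The boundary of negatively curved groups.
\emph{J. Amer. Math. Soc.}, 4:469--481, 1991.

\bibitem[Bow98]{Bowditch}
B.~H. Bowditch.
Cut points and canonical splittings of hyperbolic groups.
\emph{Acta Math.}, 180:145--186, 1998.

\bibitem[BMM03]{BMM}
N.~Brady, J.~McCammond, and J.~Meier.
Local-to-asymptotic topology for cocompact CAT(0) complexes.
\emph{Topology Appl.}, 131:177--188, 2003.

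\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem[CM25]{CM}
E.~Clement and J.~M. Mackay.
Property FA for random $\ell$-gonal groups.
arXiv:2505.07424, 2025.

\bibitem[DGP11]{DGP}
F.~Dahmani, V.~Guirardel, and P.~Przytycki.
Random groups do not split.
\emph{Math. Ann.}, 349:657--673, 2011.

\bibitem[DM08]{DM}
A.~Dembo and A.~Montanari.
Finite size scaling for the core of large random hypergraphs.
\emph{Ann. Appl. Probab.}, 18:1993--2040, 2008.

\bibitem[HKP21]{HKP}
C.~Hoffman, M.~Kahle, and E.~Paquette.
Spectral gaps of random graphs and applications.
\emph{Int. Math. Res. Not.}, 2021(11):8353--8404.

\bibitem[JL07]{JL}
S.~Janson and M.~J. Luczak.
A simple solution to the $k$-core problem.
\emph{Random Structures Algorithms}, 30:50--62, 2007.

\bibitem[KK00]{KK}
M.~Kapovich and B.~Kleiner.
Hyperbolic groups with low-dimensional boundary.
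\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:647--669, 2000.

\bibitem[LS21]{dLdlS}
T.~de Laat and M.~de la Salle.
Banach space actions and $L^2$-spectral gap.
\emph{Anal. PDE}, 14:45--76, 2021.

\bibitem[M\'S15]{MS}
A.~Martin and J.~\Swiatkowski.
Infinitely-ended hyperbolic groups with homeomorphic Gromov boundaries.
\emph{J. Group Theory}, 18:273--289, 2015. arXiv:1303.6774.

\bibitem[Mat14]{Matousek}
J.~Matou\v{s}ek.
Near-optimal separators in string graphs.
\emph{Combin. Probab. Comput.}, 23:135--139, 2014.

\bibitem[Mol05]{Molloy}
M.~Molloy.
Cores in random hypergraphs and Boolean formulas.
\emph{Random Structures Algorithms}, 27:124--135, 2005.

\bibitem[New16]{Newman}
A.~Newman.
On freeness of the random fundamental group.
arXiv:1601.07520, 2016.

\bibitem[OO26]{OO}
D.~Orlef and T.~Odrzyg\'o\'zd\'z.
Random groups in the square model have property (T) at densities over $\frac5{12}$.
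arXiv:2609.24037, 2026.

\bibitem[Sta68]{Stallings}
J.~R. Stallings.
On torsion-free groups with infinitely many ends.
\emph{Ann. of Math. (2)}, 88:312--334, 1968.

\end{thebibliography}

\end{document}
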